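\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Maximum $\Delta$-edge-colorable subgraphs by K\H{o}nig's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a maximum $\Delta$-edge-colorable subgraph of a multigraph $G$ of
girth $2k$ or $2k+1$. Mkrtchyan and Steffen proved the sharp bound
$|E(H)|\geq\frac{2k}{2k+1}|E(G)|$. This note gives a short proof. If an odd
cycle may be colored as a whole, at the price of two colors, then K\H{o}nig's
alternating path argument colors every graph with $\Delta$ colors. Deleting one
edge from each such cycle gives the bound. Short proofs of the accompanying
structural theorems are included.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and loopless, and parallel edges are allowed.
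Throughout, $G$ is a graph of maximum degree $\Delta$, and colors are taken from
$\{1,\dots,\Delta\}$. The \emph{girth} of $G$ is that of its underlying simple
graph. We write $\partial_G(X)$ for the set of edges between $X$ and
$V(G)\setminus X$. An edge-coloring is \emph{proper} if adjacent edges have
distinct colors, and a path in it is \emph{alternating} if it uses at most two
colors. Our model is the usual proof of the following theorem \cite{Konig}.

\begin{theorem}[K\H{o}nig]\label{konig}
Every bipartite graph is $\Delta$-edge-colorable.
\end{theorem}

In other graphs some edges may have to stay uncolored. A spanning subgraph $H$
of $G$ is \emph{maximum $\Delta$-edge-colorable} if it has the largest number of
edges among the subgraphs that admit a proper coloring. The edges outside $H$
are called \emph{uncolored}. Lower bounds for $|E(H)|/|E(G)|$ are known for
small degrees \cite{AH,KK,Rizzi} and for multigraphs without dense triangles
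\cite{FKS}. The main theorem of Mkrtchyan and Steffen \cite{MS} covers all
graphs: if the girth is $2k$ or $2k+1$, then
\begin{equation}\label{bound}
|E(H)|\geq\frac{2k}{2k+1}\,|E(G)|,
\end{equation}
and the constant cannot be improved.

Their proof extends work of Steffen on cubic graphs \cite{Steffen98,Steffen04}.
Each uncolored edge forms odd cycles with alternating paths of $H$, and cycles
of different uncolored edges may overlap. They first determine when two such
cycles share an edge, treating non-adjacent, adjacent and parallel uncolored
edges separately. An induction with two cases then selects colors for which the
cycles are edge-disjoint.

The first aim of this note is to prove (\ref{bound}) with neither of these
steps. We relax the notion of a coloring so that an odd cycle is a single object
that occupies two colors at each of its vertices. Disjointness is then part of
the definition, no two cycles are ever compared, and any choice of missing
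colors works. The complete proof is Theorem~\ref{mixed} followed by the count in
Theorem~\ref{size}, and it uses no outside result. The two elementary operations
in it are old. Interchanging colors on a path goes back to Kempe and K\H{o}nig,
and moving the uncolored edge around an odd cycle is used in \cite{MS}. The
closest relaxation known to us is that of Cornaz and Nguyen \cite{CN}, discussed
in Section~\ref{discussion}.

The second aim is to recover the structural theorems of \cite{MS} on cycles,
cuts and simple graphs. There we only shorten known arguments, and none of them
is needed for (\ref{bound}).

\section{Mixed colorings: Odd cycles}

A \emph{mixed coloring} of a subgraph $K$ of $G$ is a partition of $E(K)$ into
\emph{pieces}, each a single edge with one color or an odd cycle with two
colors, such that pieces with a common vertex have no common color. A color is
\emph{missing} at a vertex if no piece through that vertex has it. Two facts are
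immediate.

\begin{itemize}
\item[(A)] Exactly $d_K(v)$ colors appear at a vertex $v$.
\item[(B)] A cycle with colors $\gamma,\delta$ can be \emph{opened}: delete any
one of its edges, and color the remaining path alternately with $\gamma$ and
$\delta$. This brings no new color to any vertex. We can also avoid $\gamma$ at
one prescribed vertex $x$ of the cycle, by deleting an edge at $x$ and starting
from $x$ with $\delta$.
\end{itemize}

\begin{theorem}\label{mixed}
Let $H$ be a properly colored maximum $\Delta$-edge-colorable subgraph of $G$,
with uncolored edges $e_1,\dots,e_n$. Then $G$ has a mixed coloring with exactly
$n$ cycles $C_1,\dots,C_n$, where $C_i$ consists of $e_i$ and an alternating
path of $H$.
\end{theorem}

\begin{proof}
Start from $H$, with every edge as a piece, and add the uncolored edges one at a
time. Suppose that $K=H+e_1+\dots+e_i$, where $0\leq i<n$, has a mixed coloring
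with cycles $C_1,\dots,C_i$, in which the single edges have their original
colors. Let $e=e_{i+1}$ have ends $u$ and $v$. By (A), some color $\alpha$ is
missing at $u$ and some color $\beta$ is missing at $v$. In the spanning
subgraph formed by the \emph{single} edges of colors $\alpha$ and $\beta$, the
component of $u$ is a path $P$, colored $\beta,\alpha,\beta,\dots$ from $u$ to a
vertex $x$ (possibly $x=u$).

Suppose that $x\neq v$. Then $v$ is not on $P$, since $\beta$ appears at all
inner vertices of $P$. Interchange $\alpha$ and $\beta$ on $P$, and give $e$ the
color $\beta$. Since $\alpha$ was missing at $u$ and $\beta$ at $v$, a conflict
can arise only at $x$, in the color $\gamma$ that the last edge of the path
$e+P$ now has. No other single edge at $x$ has color $\gamma$, because $P$ is a
component, and at most one cycle through $x$ has it. Open all $i$ cycles, so
that this cycle, if it exists, avoids $\gamma$ at $x$. We obtain a proper
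coloring of $|E(K)|+1-i=|E(H)|+1$ edges, which is impossible.

Hence $x=v$. So $P$ begins with $\beta$ and ends with $\alpha$, and
$C_{i+1}=P+e$ is an odd cycle. At each of its vertices, each of $\alpha,\beta$
is either missing or used by $P$. We may therefore replace the single edges of
$P$ by the piece $C_{i+1}$ with colors $\alpha,\beta$.
\end{proof}

Being pieces, the cycles $C_i$ are edge-disjoint, which is
\cite[Theorem~3]{MS}. By (B), they can moreover be opened independently of each
other.

\begin{corollary}\label{any}
For every choice of edges $f_i\in E(C_i)$, the graph $G-\{f_1,\dots,f_n\}$ is a
maximum $\Delta$-edge-colorable subgraph of $G$.
\end{corollary}

The next statement is \cite[Theorem~4]{MS}. We keep the parity argument given
there, but need no information on degrees.

\begin{theorem}\label{extension}
Let $\Delta\geq3$, and let $F$ be a union of vertex-disjoint cycles of $G$. Then
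some maximum $\Delta$-edge-colorable subgraph of $G$ contains $F$.
\end{theorem}

\begin{proof}
Among the maximum $\Delta$-edge-colorable subgraphs choose $H$ with the most
edges of $F$, and suppose that $e_i\in E(F)$. By Corollary~\ref{any} and the
choice of $H$, all edges of $C=C_i$ lie in $F$, so $C$ is a component of $F$.
Let $\alpha,\beta$ be its colors, and let $\gamma$ be a third color.

In $H-E(C)$, both $\alpha$ and $\beta$ are missing at all vertices of $C$. So
each of these vertices is an end of a maximal $\alpha$-$\gamma$-alternating
path, possibly of length zero. Since $|V(C)|$ is odd, one of these paths
contains exactly one vertex $w$ of $C$. Interchange its colors, so that $\gamma$
is missing at $w$. Take an edge $wz$ of $C$, and uncolor the edge of color
$\gamma$ at $z$, if there is one. That edge is not in $F$. Now give $wz$ the
color $\gamma$, and color the path $C-wz$ with $\beta,\alpha,\dots$ starting
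from $w$. The coloring is proper. We have gained $e_i$ and lost at most one
edge, which is not in $F$. This contradicts the choice of $H$.
\end{proof}

\section{Mixed colorings: Edge cuts and size}

In this section $H$ is any maximum $\Delta$-edge-colorable subgraph of $G$, and
$e_i$, $C_i$ ($1\leq i\leq n$) are as in Theorem~\ref{mixed}. The next two
statements give the bounds of \cite[Theorems~5 and~6]{MS}.

\begin{theorem}\label{cuts}
For every $X\subseteq V(G)$ we have
$|\partial_H(X)|\geq\lceil|\partial_G(X)|/2\rceil$. In particular,
$d_H(v)\geq\lceil d_G(v)/2\rceil$ for every vertex $v$.
\end{theorem}

\begin{proof}
If $e_i\in\partial_G(X)$, then $C_i$ has a second edge in $\partial_G(X)$. These
edges lie in $H$, and they are distinct for distinct $i$.
\end{proof}

\begin{theorem}[Main theorem]\label{size}
Let $k\geq1$, and suppose that $G$ has no odd cycle shorter than $2k+1$, as is
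the case if its girth is $2k$ or $2k+1$. Then
$|E(H)|\geq\frac{2k}{2k+1}|E(G)|$. For every $k$, equality holds for some graphs
of girth $2k+1$.
\end{theorem}

\begin{proof}
The $n$ odd cycles $C_i$ are edge-disjoint, so $(2k+1)n\leq|E(G)|$. Hence
\[
|E(H)|=|E(G)|-n\geq\frac{2k}{2k+1}\,|E(G)|.
\]
For equality, replace each edge of a cycle of length $2k+1$ by $s\geq1$ parallel
edges (the case $s=2k$ is the example in \cite{MS}). This graph has $(2k+1)s$
edges, and each of the $\Delta=2s$ colors can be used at most $k$ times.
\end{proof}

\subsection{The case of simple graphs}

In the first step of the proof of Theorem~\ref{mixed}, the uncolored edge and
the missing colors were arbitrary. That step therefore shows the following
standard fact.

\begin{itemize}
\item[(C)] Let a maximum $\Delta$-edge-colorable subgraph be properly colored.
If $\alpha$ is missing at one end of an uncolored edge and $\beta$ at the other,
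then these two vertices are the ends of a maximal $\alpha$-$\beta$-alternating
path.
\end{itemize}

Both theorems of \cite{MS} on simple graphs follow from one exchange, which also
occurs in \cite{Cao,MS}. We obtain it from a Vizing fan by comparing two shifted
colorings, as in the proof of Vizing's theorem in \cite{Diestel}.

\begin{lemma}\label{exchange}
If $G$ is simple and $uv$ is uncolored, then $H$ has an edge $uw$ such that
$d_H(w)=\Delta$ and $H+uv-uw$ is $\Delta$-edge-colorable.
\end{lemma}

\begin{proof}
Fix a proper coloring $\varphi_0$ of $H$ and a color $\beta$ missing at $u$.
Take a longest sequence $v=v_0,v_1,\dots,v_j$ of distinct neighbors of $u$ such
that, for $1\leq i\leq j$, the edge $uv_i$ has a color that is missing at
$v_{i-1}$. Moving the color of $uv_l$ to $uv_{l-1}$ for $l=1,\dots,i$ gives a
proper coloring $\varphi_i$ of $H+uv-uv_i$. All these colorings agree on $H-u$
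and have the same colors at $u$. It suffices to show that $d_H(v_j)=\Delta$.

Suppose that a color $\alpha$ is missing at $v_j$ in $\varphi_0$, and hence in
$\varphi_j$. By (C) it appears at $u$. As the sequence is longest,
$\alpha=\varphi_0(uv_i)$ for some $1\leq i<j$. The edge of color $\alpha$ at $u$
is $uv_i$ in $\varphi_{i-1}$, and it is $uv_{i-1}$ in $\varphi_j$. Apply (C) to
the uncolored edge $uv_{i-1}$ of $\varphi_{i-1}$ and to the uncolored edge
$uv_j$ of $\varphi_j$, and delete $u$ from both paths. We find that the maximal
$\alpha$-$\beta$-alternating path of $H-u$ that starts at $v_{i-1}$ ends both at
$v_i$ and at $v_j$, a contradiction.
\end{proof}

\begin{theorem}\label{simple}
Let $G$ be simple. Every maximum $\Delta$-edge-colorable subgraph $H$ has
maximum degree $\Delta$, and so is class~I. For at least one such $H$, the
uncolored edges form a matching.
\end{theorem}

\begin{proof}
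The first claim is trivial if $H=G$, and otherwise follows from
Lemma~\ref{exchange}. For the second, choose $H$ so that the uncolored edges
cover as many vertices as possible. If $v$ lies on two uncolored edges, apply
the lemma to one of them, say $uv$. After the exchange, the uncolored edges
cover all the vertices they covered before, and also the new vertex $w$. This
contradicts the choice of $H$.
\end{proof}

\section{Discussion}\label{discussion}

A bipartite graph has no odd cycle, so Theorem~\ref{mixed} contains
Theorem~\ref{konig}. For even $\Delta$, the existence of a mixed coloring, and
with it (\ref{bound}), can also be read off from Petersen's $2$-factor theorem
\cite{Petersen}: split $G$ into $\Delta/2$ subgraphs of maximum degree at most
two, and give each of them two colors. The proof above does not depend on the
parity of $\Delta$.

Cornaz and Nguyen \cite{CN} (see also \cite{Dahlke}) proved that every graph has
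$\Delta$ subgraphs, each a vertex-disjoint union of a matching and odd cycles,
such that every edge lies in one of the matchings or in odd cycles of two of the
subgraphs. The color classes of a mixed coloring form such a family, with the
additional property that each cycle occurs as a whole in two classes. This
property is what allows the cycle to be opened. We have compared only the
statements, and make no claim about how the two proofs are related.

Corollary~\ref{any} also gives a weighted form of Theorem~\ref{size}. Given
nonnegative edge weights, delete a lightest edge from each $C_i$. What remains
is a maximum $\Delta$-edge-colorable subgraph with at least $\frac{2k}{2k+1}$ of
the total weight.

Finally, it is conjectured in \cite{MS} that $H$ can always be chosen so that
the uncolored edges form a graph of chromatic index $\chi'(G)-\Delta$. Partial
results are proved in \cite{Cao}. The present argument does not settle this
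conjecture.

\end{document}
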